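\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\wG}{\widetilde G}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\oJ}{\overline{\mathcal J}}\newcommand{\oP}{\overline{\mathcal P}}
\newcommand{\Nm}{\operatorname{Nm}}\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\val}{\operatorname{val}}\newcommand{\Spec}{\operatorname{Spec}}
\begin{document}
\begin{center}
{\bf\Large Prym Varieties in the Canonical Compactified Jacobian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bfseries Abstract.} {\footnotesize
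Alexeev, Birkenhake and Hulek attached to a nodal curve with an involution a
``middle'' compactified Prym variety, mapped it to the compactified Jacobian
in several ways, and asked when these maps are embeddings. We answer this for
all involutions and all of their maps. For an admissible double cover the map
given by a maximal half-shift is always a closed embedding. Up to translation
its image consists of the polystable sheaves with canonical norm and an even
number of sections. Thus Mumford's description of the Prym variety extends to
all admissible covers, and the closure of the universal Prym variety in the
universal compactified Jacobian is flat, with stable semiabelic fibers.

\tableofcontents}

\section{Introduction}

The Prym variety of an \'etale double cover $C\to C'$ of smooth curves has a
natural position in the Picard variety of degree $g(C)-1$. Following Mumford
\cite{M1,M2}, it is
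$$
P^+=\{L:\ \Nm L\cong\omega_{C'},\ h^0(L)\text{ even}\}.
$$
When $C$ acquires nodes, this Picard variety has a canonical limit
$\overline JC$. It is a moduli space of sheaves and, by Alexeev \cite{A1}, a
stable semiabelic variety. What is the limit of $P^+$ inside it? Closures of
abelian subvarieties in degenerations are usually badly behaved. They can be
nonreduced and can depend on the degenerating family.

Beauville \cite{B} treated the covers whose Prym variety remains abelian. For
an arbitrary nodal curve with an involution, Alexeev, Birkenhake and Hulek
\cite{ABH} constructed from degeneration data a stable semiabelic variety
$[\overline P]$, the middle Prym, and finite morphisms
$f_v:[\overline P]\to\overline JC$ indexed by certain half-integral cycles
$v$ on the dual graph. They gave a sufficient condition for generic
injectivity. At the end of their Section~4 they left open when $f_v$ is an
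embedding, in particular if $v$ is a maximal half-shift.

The extension of the Prym map to toroidal compactifications has since been
studied in \cite{CGHL} and \cite{Z}. Compactified Pryms inside moduli of
sheaves appear for curves on Enriques surfaces in \cite{ASF}, for \'etale
covers of integral curves in \cite{LSV}, and for covers of a smooth curve in
\cite{FHR}. The first two of these papers use the involution
$\cF\mapsto\mathcal Hom(\iota^*\cF,\omega)$, up to a twist, as we shall do.
Our concern is with arbitrary dual graphs, and with nodes fixed by $\iota$.

The first main result, Theorem~\ref{thm:embedding}, settles the question of
\cite{ABH}. The degree of $f_v$ onto its image is a power of $2$ which is read
off from the dual graph, and $f_v$ is a closed embedding exactly when this
degree is $1$. For an admissible cover and a maximal half-shift this always
holds. The second main result, Theorem~\ref{thm:modular}, identifies the
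embedded variety. Up to translation it is the flat limit of $P^+$ along every
smoothing, and its points are the polystable sheaves satisfying Mumford's two
conditions. Consequently the closure of the universal $P^+$ is flat over the
whole stack of admissible covers (Theorem~\ref{thm:flat}). All of this
concerns the polarization induced from the Jacobian. It does not remove the
indeterminacy of the principally polarized Prym map; see
Example~\ref{ex:FS}.

Section~1 contains two lemmas on graphs with an involution and a count of
connected components. In Section~2 we recall the toric models and write $f_v$
in local coordinates. The embedding theorem is proved in Section~3 and the
description by sheaves in Section~4. Section~5 gives examples.

\section{The anti-invariant part of the Jacobian}

Let $k$ be an algebraically closed field of characteristic different from
$2$. Let $C$ be a connected projective nodal curve over $k$ and $\iota$ an
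involution which is not the identity on any component. We write
$\pi:C\to C'$ for the quotient and $\Gamma$ for the dual graph of $C$. A node,
or the corresponding edge, is called \emph{fixed} if $\iota$ preserves both of
its branches. We call $(C,\iota)$ \emph{admissible} if $\iota$ has no fixed
points other than fixed nodes, and \emph{ramified} otherwise. The involution
on a smoothing of $(C,\iota)$ is free exactly in the admissible case.

Put $X=H_1(\Gamma,\ZZ)$ and let $[X]^\pm$ be the eigenlattices of $\iota$. On
chains we set
$$
\sigma=-\iota,\qquad \pi^-(x)=\tfrac12(x+\sigma x),\qquad X^-=\pi^-(X).
$$
The coefficient of an edge $e$ in a chain $x$ is $x_e$. Algebraic groups are
written multiplicatively, and on them $\sigma(g)=\iota(g)^{-1}$.

\subsection{Graphs with an involution}

Let $\Lambda$ be a connected graph with an involution $\iota$, and let
$M=H_1(\Lambda,\ZZ)$. We subdivide every edge reversed by $\iota$ at its
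midpoint. The fixed point set is then a subgraph $F$, possibly empty.

\begin{lemma}\label{lem:tate}
If $F\ne\emptyset$, then restriction to the fixed edges gives an isomorphism
$M^\iota/(1+\iota)M\cong H_1(F,\ZZ/2)$. If $F=\emptyset$, then
$M^\iota/(1+\iota)M\cong\ZZ/2$.
\end{lemma}

\begin{proof}
The group in question is the Tate cohomology group $\widehat H^0(M)$ of
$\langle\iota\rangle$. Consider $0\to M\to C_1\to B_0\to0$, where $B_0$ is the
group of $0$-chains of degree zero. If $w_0$ is a fixed vertex, then $B_0$ is
a permutation module with basis $w-w_0$, $w\ne w_0$. Hence
$\widehat H^{-1}(B_0)=0$, and $\widehat H^0(M)$ is the kernel of
$\widehat H^0(C_1)\to\widehat H^0(B_0)$. This map is the boundary map of $F$
modulo $2$. If $F$ is empty, then $C_1$ and $C_0$ are free
$\ZZ[\iota]$-modules, so $\widehat H^0(M)=\widehat H^{-2}(\ZZ)=\ZZ/2$.
\end{proof}

The next lemma is a form of the symmetric decomposition of skew-symmetric
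flows, an idea due to Tutte \cite{T} (see also \cite{GK}). We include a proof
because we need fixed vertices.

\begin{lemma}\label{lem:flow}
Let $z\in M$, and assume that the restriction of $z$ to the fixed edges is a
cycle of $F$ modulo $2$. Put $c=z+\sigma z$. Then there is an $x\in M$ with
$$
x+\sigma x=c,\qquad |x_e|+|(\sigma x)_e|=|c_e|\quad\text{for all edges }e.
$$
\end{lemma}

\begin{proof}
Replace every edge $e$ by $|c_e|$ arcs, directed according to the sign of
$c_e$. At each vertex as many arcs enter as leave. Since $\sigma c=c$, there
is an involution $a\mapsto a^*$ which takes an arc from $w$ to $w'$ on $e$ to
an arc from $\iota w'$ to $\iota w$ on $\iota e$. It fixes no arc, because $c$
vanishes on the fixed edges.

The number of arcs entering a fixed vertex $w$ is even. Indeed, let $z(\eta)$
be the flow of $z$ out of $w$ along a half-edge $\eta$. A pair
$\eta\ne\iota\eta$ contributes $|z(\eta)-z(\iota\eta)|$ entering arcs. Modulo
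$2$ the total is therefore the sum of $z(\eta)$ over the non-fixed half-edges
at $w$. As $z$ is a cycle, this is congruent to the sum over the fixed
half-edges, which is even by assumption.

We now choose a permutation $s$ of the arcs such that $s(a)$ starts where $a$
ends, and
$$
s(s(a)^*)=a^*,\qquad s(a)\ne a^*.
$$
For a pair of vertices $w\neq\iota w$ we match entering and leaving arcs
arbitrarily at $w$, and use the first equation to define $s$ at $\iota w$. At
a fixed vertex we take an involution $j$ without fixed points on the entering
arcs and put $s(a)=j(a)^*$.

The orbits of $s$ are closed directed paths, and $*$ permutes them. No orbit
is preserved. For suppose $a^*=s^m(a)$, and put $b=s^{\lfloor m/2\rfloor}(a)$.
Then $b^*=b$ if $m$ is even and $b^*=s(b)$ if $m$ is odd, and both are
impossible. So the orbits come in pairs. Let $x$ be the sum of one orbit from
each pair. Then $\sigma x$ is the sum of the others.
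\end{proof}

\subsection{Specialization of the Prym variety}

Let $R=k[[t]]$, with fraction field $K$, and fix a smoothing $(\cC,\iota)$ of
$(C,\iota)$ over $R$. Let $\alpha_e$ be the thickness of the node $e$. We make
finite base changes freely, and assume that all $\alpha_e$ are divisible by
$4$. Let $J_\eta$ be the Jacobian of the generic fiber and
$P_\eta\subset J_\eta$ its Prym variety. Put $G=JC$. The open Prym variety
$P$ is the identity component of $G^\sigma$.

We recall the uniformization of these varieties from \cite{FC} and
\cite[Sections 2, 3]{ABH}. The Raynaud extension $\wG$ is an extension of an
abelian scheme over $R$ by the torus $T$ with character group $X$. Its closed
fiber is $G$, and $\wG(R)=\Pic^0_{\cC/R}(R)$. We write $\bar g\in G$ for the
reduction of $g\in\wG(R)$. There are $\iota$-equivariant homomorphisms
$$
q:X\to\wG(K),\qquad \val:\wG(K)\to\operatorname{Hom}(X,\ZZ)
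$$
such that $J_\eta(K)=\wG(K)/q(X)$, the kernel of $\val$ is $\wG(R)$, and
$$
\val q(x)=B(x,\cdot),\qquad B(x,y)=\sum_e\alpha_ex_ey_e.
$$
These are compatible with finite extensions of $K$. For a cocharacter
$\lambda$ of $T$ we write $t^\lambda\in T(K)$ for its value at $t$.

The Raynaud extension $\wG^-\subset\wG$ of $P_\eta$ is the image of
$g\mapsto g\sigma(g)$. Its closed fiber is $P$, its torus $T^-$ has character
group $X^-$, and its period lattice is $Y^-=q^{-1}(\wG^-(K))\subset[X]^-$.

The fixed group scheme $\wG^\sigma$ is smooth, and the square of each of its
points lies in $\wG^-$. So each geometric fiber is generated by $\wG^-$ and
points of order $2$. Since $\wG[2]$ and $\wG^-[2]$ are constant,
\begin{equation}\label{eq:cosets}
\wG^\sigma\text{ is a disjoint union of translates of }\wG^-
\text{ by $R$-points.}
\end{equation}

\begin{definition}
Let $P^\sharp\subset G^\sigma$ be the group of reductions of those
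$g\in\wG^\sigma(R)$ whose generic point lies in $P_\eta$.
\end{definition}

For $x\in[X]^-$ the cocharacter $B(x,\cdot)$ takes values in $T^-$, and we can
write
\begin{equation}\label{eq:period}
q(x)=g_x\,t^{B(x,\cdot)},\qquad g_x\in\wG^\sigma(R).
\end{equation}
For a fixed node $e$ let $\varepsilon_e\in G^\sigma$ be the line bundle
obtained from $\cO_C$ by changing the sign of the gluing at $e$.

\begin{lemma}\label{lem:sharp}
\begin{enumerate}
\item[{\rm(i)}] $P^\sharp$ is the disjoint union of the cosets $\bar g_xP$,
$x\in[X]^-/Y^-$. It is contained in the kernel of the norm map.
\item[{\rm(ii)}] In the ramified case $P^\sharp=G^\sigma$.
\item[{\rm(iii)}] In the admissible case a product
$\varepsilon_{e_1}\cdots\varepsilon_{e_m}$ lies in $P^\sharp$ if and only if
$m$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic point of $g\in\wG^\sigma(R)$ lies in $P_\eta$ if and only if
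$g\in q(x)\wG^-(K)$ for some $x\in X$. Such an $x$ is anti-invariant, and the
condition then says $g\in g_x\wG^-(R)$. By (\ref{eq:cosets}) this depends only
on $\bar g$, and $\bar g_x\in P$ exactly when $x\in Y^-$. The norm of $g$ is
trivial if it is generically trivial. This proves (i).

For a ramified cover of smooth curves $\pi^*$ is injective and $\ker\Nm$ is
connected \cite{M2}. Hence $J_\eta^\sigma=P_\eta$, which gives (ii).

At a fixed node take the rational function which is $1$ on one branch and an
anti-invariant parameter on the other. It defines a Cartier divisor $D$ of
degree $1$ with $\cO(D-\iota^*D)=\varepsilon_e$ (compare \cite[Lemma
3.3]{B}). So the product in (iii) is $N\otimes\iota^*N^{-1}$ with $\deg N=m$.
Extend $N$ to $\cC$. On the generic fiber $N\otimes\iota^*N^{-1}$ lies in
$P_\eta$ if and only if $\deg N$ is even \cite{M1}.
\end{proof}

Let $E$ be an $\iota$-invariant set of edges and let $\Lambda_E$ be the graph
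obtained from $\Gamma$ by contracting all edges \emph{not} in $E$. Let $F_E$
be its fixed subgraph and $b_E$ the first Betti number of $F_E$. The torus
$T_E=H^1(\Lambda_E,k^*)\subset G$ consists of the line bundles which become
trivial when the nodes in $E$ are normalized. Let $T_E^-$ be the identity
component of $T_E^\sigma$. For an integer $b\ge0$ put
$$
d(b)=\begin{cases}2^b&\text{in the ramified case,}\\
2^{\max(b-1,0)}&\text{in the admissible case.}\end{cases}
$$

\begin{proposition}\label{prop:count}
The group $(P^\sharp\cap T_E)/T_E^-$ is reduced of order $d(b_E)$. In the
admissible case $b_E\geq1$ as soon as $E$ contains a fixed edge.
\end{proposition}

\begin{proof}
The group $P^\sharp\cap T_E$ is open in the smooth group $T_E^\sigma$. The
character group of the latter is $M/(1+\iota)M$ with $M=H_1(\Lambda_E,\ZZ)$.
So the component group of $T_E^\sigma$ is dual to $M^\iota/(1+\iota)M$.

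Assume $F_E\neq\emptyset$. By Lemma~\ref{lem:tate} the component group is
$H^1(F_E,\ZZ/2)$, and it is generated by the $\varepsilon_e$ for the fixed
edges $e\in E$. Both claims follow from parts (ii) and (iii) of
Lemma~\ref{lem:sharp}.

Assume $F_E=\emptyset$. Then $\iota$ acts freely on $C$, and $T_E^\sigma$ has
two components. The cover $\pi$ becomes trivial after normalizing $E$. So the
nontrivial $2$-torsion bundle $\eta_\pi$ which defines it lies in the torus
$H^1(\Lambda_E/\iota,k^*)$. Choose a square root $N$ of $\eta_\pi$ in this
torus. Then $\pi^*N\in T_E^\sigma$ has norm $\eta_\pi$, and is not in
$P^\sharp$. Hence $P^\sharp\cap T_E=T_E^-$.
\end{proof}

\section{The degenerating families}

\subsection{The compactified Jacobian}\label{sub:jac}

Let $h:\RR\to\RR$ be the piecewise linear function interpolating $n^2/2$ at
the integers, and put $H(u)=\sum_e\alpha_eh(u_e)$ for $u\in X_\RR$. Then
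\begin{equation}\label{eq:H}
H(\sigma u)=H(u),\qquad H(u+x)=H(u)+B(x,u)+\tfrac12B(x,x)\quad(x\in X).
\end{equation}
The domains of linearity of $H$ form the decomposition $\Delta$ cut out by the
hyperplanes $u_e\in\ZZ$. Its vertices are the points of $X$
\cite[Section 3.1]{ABH}. For a cell $\delta$ with a relative interior point
$u$ put
$$
E(\delta)=\{e:u_e\in\ZZ\},\qquad
\|x\|_\delta=\tfrac12\sum_{e\in E(\delta)}\alpha_e|x_e|.
$$
The directional derivative $H_\delta(x)$ of $H$ at $u$ is the sum of
$\|x\|_\delta$ and a linear function. Let $\zeta^x$ be the characters of $T$.
The schemes
$$
U_\delta=\Spec R[\xi^x:x\in X],\qquad \xi^x=t^{H_\delta(x)}\zeta^x,
$$
glue to a toric scheme $Z$ with generic fiber $T_K$ and reduced closed fiber.
The monomials with $\|x\|_\delta=0$ are units on $U_\delta$. The others
generate the ideal of the closed orbit in the closed fiber of $U_\delta$.

Translation by $q(X)$ extends to $\wG\times^TZ$. The quotient of the formal
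completion by $q(X)$ algebraizes to a projective family $\oJ$ over $R$. This
is Mumford's construction, in the form of \cite[Section 5.7]{A2}. The generic
fiber is $J_\eta$ and the closed fiber is the canonical compactified Jacobian
$\overline JC$. The $G$-orbits in $\overline JC$ are the strata
$O_\delta\cong G/T_{E(\delta)}$, for $\delta\in\Delta$ modulo $X$. The charts
give the following rule:
\begin{equation}\label{eq:rule}
z\in\wG(\overline K)\text{ specializes into }O_\delta,
\text{ where $\delta$ is the locus of minima of }H+\val z.
\end{equation}

\subsection{The middle Prym and the morphisms $f_v$}

The same construction applies to $\wG^-$, $Y^-$ and the restriction of $H$ to
$X^-_\RR$. It gives a toric scheme $Z^-$, with monomials $\xi_-^y$ for
$y\in X^-$, and a projective family $\oP$ with generic fiber $P_\eta$. The
cell decomposition is $[\Delta]^-=\Delta\cap X_\RR^-$, and the closed fiber is
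the middle Prym $[\overline P]$ of \cite[Section 4.1]{ABH}.

For $v\in\frac12[X]^+$ put
$$
a_v=t^{-B(v,\cdot)}\in T(K),\qquad s_v(u)=2v+\sigma u,\qquad
H^v=H-B(v,\cdot).
$$
It follows from (\ref{eq:H}) that $H^v\circ s_v=H^v$.

\begin{definition}
A \emph{half-shift} is a vector $v\in\frac12X$ supported on the fixed edges.
Let $D_v$ be the set of fixed edges with $v_e\in\ZZ$. We call $v$
\emph{maximal} if $D_v$ is empty.
\end{definition}

In the admissible case the fixed subgraph of $\Gamma$ has even valences, since
an involution of a smooth curve has an even number of fixed points. Hence
maximal half-shifts exist \cite[Section 4.2]{ABH}.

Let $v$ be a half-shift. Vectors $w\in X_\RR^-$ vanish on the fixed edges, so
$H^v(v+w)-H(w)$ is constant. For a cell $\delta^-$ of $[\Delta]^-$ with a
relative interior point $w$, let $\delta\in\Delta$ be the cell which has $v+w$
in its relative interior. We call $\delta$ the cell \emph{over} $\delta^-$. It
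is stable under $s_v$, and $\delta^-=(\delta-v)\cap X^-_\RR$. The set
$E(\delta)$ is $\iota$-invariant, and its fixed edges are those of $D_v$.

The directional derivative of $H^v$ at $v+w$ is $\sigma$-invariant. It is
therefore the sum of $\|\cdot\|_\delta$ and a linear function which factors
through $\pi^-$. So the map $T^-_K\to T_K$, $z\mapsto a_vz$, acts on monomials
by
\begin{equation}\label{eq:monomial}
\xi^x\longmapsto t^{\|x\|_\delta-\|\pi^-x\|_\delta}\,\xi_-^{\pi^-x}.
\end{equation}
The exponent is nonnegative, as $\|\sigma x\|_\delta=\|x\|_\delta$. We obtain
a morphism
$$
\tilde f:\wG^-\times^{T^-}Z^-\longrightarrow\wG\times^TZ.
$$
It commutes with translations by $q(Y^-)$, and induces a morphism
$f:\oP\to\oJ$. On the generic fiber $f$ embeds $P_\eta$ as $a_vP_\eta$.

By (\ref{eq:monomial}), the pullback of $\xi^x$ is nonzero on the stratum of
$\delta^-$ exactly when $\|x\|_\delta=0$. So $\tilde f$ maps this stratum to
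that of $\delta$, by the natural homomorphism
\begin{equation}\label{eq:stratum}
P/T^-_{E(\delta)}\longrightarrow G/T_{E(\delta)}.
\end{equation}
Thus the closed fiber of $f$ is the morphism
$f_v:[\overline P]\to\overline JC$ of \cite[Section 4.2]{ABH}.

\section{The embedding theorem}

\subsection{The fibers of $f_v$}

Several strata of $[\overline P]$ may be mapped into the same stratum of
$\overline JC$. The group $P^\sharp$ keeps track of all of them.

\begin{proposition}\label{prop:fibres}
Let $\delta$ be the cell over $\delta^-$ and $E=E(\delta)$. The restriction of
$f_v$ to the reduced preimage of $O_\delta$ is isomorphic to the homomorphism
$P^\sharp/T_E^-\to G/T_E$. In particular its image is one orbit of $P^\sharp$,
and its nonempty fibers are reduced and have $d(b_E)$ points.
\end{proposition}

\begin{proof}
Suppose that $\delta+x$, with $x\in X$, also lies over a cell of
$[\Delta]^-$. Both $\delta$ and $\delta+x$ are stable under $s_v$, so
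$\sigma x=x$. Conversely, if $x\in[X]^-$, then $\delta+x$ lies over
$\delta^-+x$. The preimage of $O_\delta$ is therefore the disjoint union of
the strata of $\delta^-+x$ for $x\in[X]^-/Y^-$.

By (\ref{eq:rule}), the strata of $\delta+x$ and $\delta$ are identified in
$\overline JC$ through translation by $q(x)$. Factor $q(x)$ as in
(\ref{eq:period}). Translation by $t^{B(x,\cdot)}\in T^-(K)$ extends to $Z^-$
and $Z$ by (\ref{eq:H}). It commutes with $\tilde f$ and carries the stratum
of $\delta^-+x$ to that of $\delta^-$. So on the stratum of $\delta^-+x$ the
map $f_v$ is (\ref{eq:stratum}) followed by multiplication with $\bar g_x$.
Now apply Lemma~\ref{lem:sharp}(i) and Proposition~\ref{prop:count}.
\end{proof}

Let $\Gamma_v$ be the graph obtained from $\Gamma$ by contracting all edges
not in $D_v$, and let $b(v)$ be its first Betti number.

\begin{lemma}\label{lem:betti}
Let $\delta$ be the cell over $\delta^-$ and $E=E(\delta)$. Then
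$H_1(F_E,\ZZ/2)\subset H_1(\Gamma_v,\ZZ/2)$ as subspaces of $(\ZZ/2)^{D_v}$.
Equality holds if $\delta^-$ is maximal. It holds for all $\delta^-$ if
$d(b(v))=1$.
\end{lemma}

\begin{proof}
The contraction $\Lambda_E\to\Gamma_v$ restricts to a map $F_E\to\Gamma_v$
which is bijective on edges. This gives the inclusion.

Let $\delta^-$ be maximal. Then all of $X^-_\RR$ vanishes on $E$, so
$\Lambda_E$ has no nonzero anti-invariant cycle. Suppose that two distinct
vertices of $F_E$ are joined by a simple path $\gamma$ without fixed edges.
Let $e$ be its first edge. The edge $\iota e\ne e$ also meets the initial
vertex, hence is not on $\gamma$. So $\gamma-\iota\gamma$ is a nonzero
anti-invariant cycle, a contradiction. Therefore $F_E\to\Gamma_v$ is injective
on vertices, and equality holds.

Finally let $d(b(v))=1$. If $b(v)=0$ there is nothing to prove. Otherwise we
are in the admissible case, $b(v)=1$ and $D_v\neq\emptyset$. Then $b_E\ge1$ by
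Proposition~\ref{prop:count}.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:embedding}
Let $(C,\iota)$ be a nodal curve with an involution and $v$ a half-shift.
Every fiber of $f_v$ has at most $d(b(v))$ points, with equality over a dense
open subset of the image. The following are equivalent:
\begin{enumerate}
\item $f_v$ is a closed embedding.
\item The flat limit of $a_vP_\eta$ in $\overline JC$ is reduced.
\item $f_v$ is generically injective.
\item $b(v)=0$, or $(C,\iota)$ is admissible and $b(v)=1$.
\end{enumerate}
In particular, $f_v$ is a closed embedding for every maximal half-shift.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:fibres} and
Lemma~\ref{lem:betti}. Hence (3) and (4) both say that $d(b(v))=1$.

If (1) holds, then $f$ is a closed embedding by Nakayama's lemma, and the flat
limit is $[\overline P]$. This gives (2). In any case $f$ is finite and
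birational onto the closure of $a_vP_\eta$. Pushing forward the divisor of
$t$, we see that the flat limit has multiplicity $d(b(v))$ along each
component. So (2) implies (3).

Assume now that $d(b(v))=1$. Then $f_v$ is finite and injective, and it
remains to prove that its fibers are reduced. By
Proposition~\ref{prop:fibres} it suffices to show that the scheme-theoretic
preimage of each stratum $O_\delta$ is reduced. Let $\delta$ lie over
$\delta^-$, and put $E=E(\delta)$. We work in the charts of these two cells,
trivializing the torus bundles locally on the abelian parts. The ideals of the
two strata are generated by
$$
\xi^x\quad(\|x\|_\delta>0),\qquad\text{resp.}\qquad
\xi_-^y\quad(\|y\|_\delta>0),
$$
and (\ref{eq:monomial}) holds up to units.

Take $y\in X^-$ with $\|y\|_\delta>0$ and write $y=\pi^-z$ with $z\in X$. The
restriction of $z$ to $D_v$ is a cycle of $\Gamma_v$. By
Lemma~\ref{lem:betti} it is a cycle of $F_E$ modulo $2$. So
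Lemma~\ref{lem:flow} applies to the image of $z$ in $H_1(\Lambda_E,\ZZ)$. Lift
the resulting cycle to $x\in X$. Then $\pi^-x$ and $y$ agree on $E$, and
$$
2\|x\|_\delta=\|x\|_\delta+\|\sigma x\|_\delta=\|x+\sigma x\|_\delta
=2\|\pi^-x\|_\delta=2\|y\|_\delta>0.
$$
Thus $\xi^x$ lies in the ideal of $O_\delta$ and pulls back to
$\xi_-^{\pi^-x}$. This differs from $\xi_-^y$ by the unit
$\xi_-^{y-\pi^-x}$. Hence the ideal of $O_\delta$ generates the ideal of the
stratum of $\delta^-$, as required.
\end{proof}

\section{Description by sheaves}

In this section $C$ is stable and $(C,\iota)$ is admissible. Then
$\omega_C=\pi^*\omega_{C'}$. We use the following results of Alexeev
\cite{A1}.
\begin{enumerate}
\item[(J1)] For a family of stable curves, the moduli space of semistable
torsion-free sheaves of rank $1$ with $\chi=0$ is flat and projective, and its
fibers are the moduli spaces of the fibers. With its theta divisor it is a
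family of stable semiabelic pairs. For $\cC/R$ it is therefore, after a finite
base change, $\Pic^0$-equivariantly isomorphic to the family $\oJ$ of
Section~\ref{sub:jac} (see \cite[Section 5.7]{A2}).
\item[(J2)] The points of $\overline JC$ are the polystable sheaves $\nu_*L$.
Here $\nu:C_E\to C$ normalizes a set $E$ of nodes, and $L$ is a line bundle.
Polystability means that the dual graph of $C_E$ has an orientation, with
every edge on an oriented cycle, such that the degree of $L$ on a component
of geometric genus $\gamma$ is $\gamma-1$ plus the number of outgoing edges.
The $G$-orbits are given by fixing $E$ and the multidegree, and the stabilizer
is $T_E$.
\end{enumerate}
On the generic fiber the line bundles with norm $\omega$ form two translates
$P^+$ and $P^-$ of $P_\eta$, on which $h^0$ is even, resp.\ odd. Tensoring
with $\cO(p-\iota p)$ exchanges them \cite{M1}.

\subsection{Prym sheaves}

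\begin{definition}
A \emph{Prym sheaf} on $C$ is a polystable sheaf $\cF=\nu_*L$ such that $E$ is
$\iota$-invariant, $E$ contains no fixed node, and
$\Nm L\cong\omega_{C_E/\iota}$. Its \emph{parity} is that of $h^0(\cF)$.
\end{definition}

We shall repeatedly use the identity $\Nm\pi^*N=N^2$. It shows that if $\Nm L$
has the multidegree of $\omega$, then twisting $L$ by a suitable $\pi^*N$ of
multidegree zero makes the norm equal to $\omega$.

\begin{lemma}\label{lem:lift}
Every even (resp.\ odd) Prym sheaf $\cF$ is the limit of a point $z$ of $P^+$
(resp.\ $P^-$). If $g\in\wG(R)$ has trivial norm, then $\cF\otimes\bar g$ is a
Prym sheaf with the parity of $gz$.
\end{lemma}

\begin{proof}
Choose one node $e$ from each $\iota$-orbit in $E$. Since $\alpha_e\ge2$,
there is an equivariant modification $\rho:\cC^\flat\to\cC$ which inserts one
rational curve at each node of $E$. On its closed fiber take a line bundle
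$L^\flat$ with degree $1$ on the curves over the nodes $e$ and degree $-1$ on
those over the nodes $\iota e$. Let its restriction to $C_E$ be $L$, twisted
by the two points over each $\iota e$. Then $\rho_*L^\flat=\cF$ and
$R^1\rho_*L^\flat=0$.

The bundle $\Nm L^\flat$ agrees with the dualizing sheaf on $C_E/\iota$ and on
the inserted curves. The difference lies in the torus of gluing data, where we
can take a square root. So we may assume $\Nm L^\flat\cong\omega$. Extend
$L^\flat$ to a line bundle $\cL$ on $\cC^\flat$. Taking a square root once
more, this time with trivial reduction, we get $\Nm\cL\cong\omega$. Let $z$ be
the generic fiber of $\cL$. By base change $\rho_*\cL$ is a flat family with
closed fiber $\cF$ (compare \cite{EP}), so $\cF$ is the limit of $z$.

The norm defines a quadratic form on $\pi_*\cL$ with values in $\omega$. It is
nondegenerate by duality for $\pi$. For a flat family of torsion-free sheaves
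with such a form on nodal curves, $h^0$ is constant modulo $2$. This is
Mumford's theorem, as extended in \cite[Theorem 1.1]{B}. Hence $\cF$ and $z$
have the same parity. The same argument applies to $\cL\otimes\rho^*g$.
\end{proof}

\begin{lemma}\label{lem:position}
There are $v_\pm\in\frac12[X]^+$ and $g_\pm\in\wG(R)$ with
$P^\pm=g_\pm a_{v_\pm}P_\eta$. After changing $g_\pm$, one may add to $2v_\pm$
any element of $(1+\iota)X$. Every stratum which meets the limit of $P^\pm$ is
of the form $O_\delta$, where the barycenter $u$ of $\delta$ satisfies
$(1+\iota)u=2v_\pm$.
\end{lemma}

\begin{proof}
The involution $\Sigma(\cF)=\mathcal Hom(\iota^*\cF,\omega)$ of $\oJ$ fixes
$P^\pm$ pointwise. On the generic fiber it has the form $z\mapsto
c\,\sigma(z)$ with $c\in\wG(K)$. By (\ref{eq:H}) the map $\sigma$ extends to
$\oJ$. Hence so does translation by $c$, and this translation preserves the
unique closed orbit of $\overline JC$.

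By (\ref{eq:rule}), a point $z$ specializes into this orbit if and only if
$H+\val z$ has a unique minimum. This says that $\val z$ lies in one of the
open Voronoi cells. These are the translates of one bounded polytope by the
lattice $B(X,\cdot)$. Translation by $\val c$ permutes them, so
$\val c\in B(X,\cdot)$.

Let $a\in\wG(K)$ represent a point of $P^\pm$. Then $a\,\iota(a)\in c\,q(X)$.
Hence $(1+\iota)\val a=-B(2v_\pm,\cdot)$ for some $2v_\pm\in[X]^+$. The
cocharacter $\val a+B(v_\pm,\cdot)$ is anti-invariant, so
$a\in\wG(R)\,a_{v_\pm}T^-(K)$. This is the first claim. Replacing $a$ by
$a\,q(x)^{-1}$ adds $(1+\iota)x$ to $2v_\pm$, which gives the second.

For $z\in g_\pm a_{v_\pm}\wG^-(\overline K)$ the function $H+\val z$ is the
sum of $H^{v_\pm}$ and an anti-invariant linear function. So it is invariant
under $s_{v_\pm}$, and $s_{v_\pm}$ fixes the barycenter of its locus of
minima. The last claim follows from (\ref{eq:rule}).
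\end{proof}

\subsection{The limit of $P^+$}

\begin{theorem}\label{thm:modular}
Let $(C,\iota)$ be a stable admissible cover. For every smoothing, the flat
limit of $P^+$ in $\overline JC$ is the reduced subscheme whose points are the
even Prym sheaves. It is a translate of the image of the closed embedding
$f_v$ for a maximal half-shift $v$. In particular it is a stable semiabelic
variety isomorphic to $[\overline P]$.
\end{theorem}

\begin{proof}
We first determine $v_+$. Let $F$ be the fixed subgraph of $\Gamma$ and $E$
the set of all non-fixed nodes. An Eulerian orientation of $F$ shows that half
the canonical multidegree of $C_E$ is polystable. So there is a Prym sheaf
$\cF$ with this $E$. We may take it to be even. If $C$ has an invariant
component, we can change the parity by Lemma~\ref{lem:lift}, using
$g=\cO(p-\iota p)$ for a section $p$ through this component. If not, then
$C_E$ consists of pairs of exchanged smooth curves. On such a pair $L$ is
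$(N,\omega\otimes N^{-1})$ with $\chi(N)=0$, so $h^0(L)$ is even.

By Lemma~\ref{lem:lift}, the sheaf $\cF$ lies in the limit of $P^+$. Let
$\delta$ and $u$ be a cell and barycenter for its stratum, as in
Lemma~\ref{lem:position}. Comparing stabilizers shows that $\delta$ is
parallel to $H_1(F,\RR)$ and has the same dimension. If $F$ is empty, then
$u\in X$ and we may take $v_+=0$. Otherwise, every fixed edge $e$ lies on a
cycle of $F$. So its coordinate is not constant on $\delta$, and
$(v_+)_e=u_e\notin\ZZ$. By Lemma~\ref{lem:tate}, applied to $\Gamma$, we then
have $2v_+\equiv2v$ modulo $(1+\iota)X$ for a maximal half-shift $v$.

In both cases $P^+=g_+a_vP_\eta$ with $v$ maximal. By
Theorem~\ref{thm:embedding} the flat limit $Q$ of $P^+$ is the image of the
closed embedding $\bar g_+f_v$. By Lemma~\ref{lem:lift} it contains all even
Prym sheaves.

Conversely, let $O$ be a stratum meeting $Q$, and let $E$ now be its set of
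normalized nodes. Since $v$ is maximal, the cell of $O$ contains the
directions of $H_1(F,\RR)$. So $E$ contains no fixed node. The points of $Q$
are fixed by $\Sigma$. Hence $E$ is $\iota$-invariant, and $O$ contains a
sheaf $\nu_*L$ with $L\otimes\iota^*L\cong\omega_{C_E}$. After a twist we
obtain a Prym sheaf $\cF\in O$.

If $\cF$ is odd, then the limits of both $P^+$ and $P^-$ meet $O$. By
Lemma~\ref{lem:position} we may then take $v_+=v_-$. So $P^+=gP^-$ for some
$g\in\wG(R)$, necessarily of trivial norm, and $\cF\otimes\bar g$ is even.
Thus $O$ always contains an even Prym sheaf. Its $P^\sharp$-orbit consists of
even Prym sheaves by Lemma~\ref{lem:lift}, and is all of $Q\cap O$ by
Proposition~\ref{prop:fibres}.
\end{proof}

\begin{theorem}\label{thm:flat}
Consider a family of stable admissible covers over a normal variety $W$, with
smooth general fiber. The closure of the family of varieties $P^+$ in the
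relative compactified Jacobian is flat over $W$. Each closed fiber is the
variety of even Prym sheaves, and is isomorphic to the middle Prym. In
particular this holds over the moduli stack of admissible covers.
\end{theorem}

\begin{proof}
Over the open set of smooth curves, $P^+$ defines a section of the relative
Hilbert scheme. The closure $W'$ of this section is proper and birational over
$W$. Every closed point of $W'$ is the center of an arc $\Spec k[[t]]\to W'$
whose generic point lies in the section. By Theorem~\ref{thm:modular} the map
$W'\to W$ is therefore injective on closed points. It is an isomorphism by
Zariski's Main Theorem. The universal subscheme over $W'=W$ is flat, so it is
the closure of its generic fiber. The stack of admissible covers is smooth,
and we can apply this to its \'etale charts.
\end{proof}

\section{Examples}

\subsection{Fixed nodes only}

Let $C$ be irreducible and admissible, with $r\ge1$ nodes, all fixed. Then
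$[\overline P]=P$ is an abelian variety. For the maximal half-shift,
Theorem~\ref{thm:modular} is Beauville's description of $P$ by line bundles
\cite{B}. For $v=0$ we have $b(v)=r$. So $f_0$ has degree $2^{r-1}$, and the
flat limit of $P_\eta$ has this multiplicity. This is the degree of the
isogeny from $P$ to the Prym variety of the normalization, whose polarization
has $r-1$ elementary divisors equal to $1$.

\subsection{The Friedman--Smith curves}\label{ex:FS}

Let $C=C_1\cup C_2$, where $\iota$ acts freely on the smooth curves $C_i$ and
exchanges their $2a$ common points in pairs. In the basis $e_i-\iota e_i$ we
have $[X]^-=\ZZ^a$, and $[\Delta]^-$ consists of the unit cubes. The lattice
$Y^-=2X^-$ consists of the vectors with even coordinate sum. So
$[\overline P]$ has two minimal strata, and both map into the minimal stratum
of $\overline JC$. Nevertheless $f_0$ is an embedding. In the limit of $P^+$
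the two strata are
$$
P^+(C_1)\times P^+(C_2)\qquad\text{and}\qquad P^-(C_1)\times P^-(C_2).
$$
The second is contained in the theta divisor. Thus the limit is a stable
semiabelic variety, but does not form a stable pair with the restricted theta
divisor. This is why Theorem~\ref{thm:flat} is compatible with the
indeterminacy of the Prym map for $a\ge2$.

\subsection{A ramified curve for which no half-shift works}

Let $C$ have two smooth invariant components, each with one smooth fixed
point, meeting in one fixed node and two pairs of exchanged nodes. This curve
occurs in \cite[Section 5]{ABH}, where it is shown to satisfy both dicing
conditions of that paper. The only half-shift is $v=0$. The fixed node is not
separating, so $b(0)=1$. Hence $f_0$ has degree $2$ onto its image.

\end{document}
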